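\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Gelfond--Mahler constant in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum on the unit polydisc of a form of degree $d$ in $n$ variables is at most $n^d$ times its Mahler measure. We prove that the least number which can replace $n$ in this inequality is $\sqrt{e^\gamma n}+O(\log n)$, where $\gamma$ is Euler's constant. This determines asymptotically the best constants in Gelfond's lemma on products of polynomials and in the arithmetic B\'ezout inequality for the canonical height of a hypersurface section. We also show that, in any number of variables, the Bombieri norm of the form is at most $8^{d/2}$ times its Mahler measure.
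\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Inequalities between the size of a polynomial and the sizes of its factors became a standard tool of transcendence theory with the work of Gelfond \cite{Gel}. Mahler \cite{Mah62} deduced them by comparing the usual norms with the multiplicative quantity which now bears his name. His comparison is best possible when the degree in each variable is prescribed, and so are its $L^p$ versions due to Defant and Masty{\l}o \cite{DM}. In projective geometry and elimination theory, however, it is the total degree which is given. The constant used there, for instance in \cite{Phi} and \cite{KPS}, is optimal for binary forms, and the problem arises of finding its true size when the number of variables grows. The aim of this paper is to solve this problem.

\medskip
Let $f=\sum c_\alpha z^\alpha$ be a nonzero complex form of degree $d$ in $n$ variables, and let $\T^n$ be the unit torus with its Haar probability measure. Set
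\[
m(f):=\int_{\T^n}\log|f(z)|\,dz,\qquad M(f):=e^{m(f)},\qquad \|f\|_\infty:=\max_{\T^n}|f|.
\]
We call \emph{Gelfond--Mahler constant} the least number $C_n$ such that
\[
\|f\|_\infty\leq C_n^d\,M(f)
\]
for all such forms, of all degrees. The classical estimate $|c_\alpha|\leq\binom{d}{\alpha}M(f)$ gives $C_n\leq n$, which is an equality for $n=2$. The analogous problem on the Euclidean sphere has an exact answer, see \cite{Lel} and \cite{BGS}. Since the largest coordinate of a typical unit vector is of order $\sqrt{(\log n)/n}$, that answer leads to $C_n=O(\sqrt{n\log n})$; this is the route taken by Carando, Pinasco and Rodr\'{\i}guez in \cite{CPRlin} for products of linear forms. In the other direction, the form $z_1+\dots+z_n$ gives a lower bound of order $\sqrt n$. Our main result says that, asymptotically, no form of any degree does better than this one.

\begin{introtheorem}\label{main}
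As $n\to\infty$,
\[
C_n=\sqrt{e^\gamma n}+O(\log n).
\]
\end{introtheorem}

The proof covers most of the torus by boundaries of analytic discs whose centres lie on the complex line through a maximum point of $|f|$. Homogeneity gives the value of $|f|$ at the centres, and Jensen's inequality then bounds from below the mean of $\log|f|$ on each boundary. The discs are chosen by means of the conformal barycentre, so that the Haar measure is almost uniform along their boundaries.

The number $C_n$ is also exactly the best constant in Gelfond's inequality
\[
\|f_1\|_\infty\cdots\|f_r\|_\infty\leq C_n^{\deg(f_1\cdots f_r)}\|f_1\cdots f_r\|_\infty
\]
with arbitrarily many factors. Theorem \ref{main} therefore solves asymptotically, for the polydisc, the finite-dimensional factor problem studied in \cite{CPRpol}, where the bound $8en$ is proved for all complex normed spaces of dimension $n$. It also halves the error term $\log(n+1)$ in the arithmetic B\'ezout inequality for the canonical height of a hypersurface section in $\mathbb P^n$, and the new term is optimal up to $o(1)$.

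\medskip
Our second result is explicit, and does not involve the number of variables at all. It concerns the \emph{Bombieri norm} of \cite{BBEM},
\[
[f]:=\bigg(\sum_\alpha\binom{d}{\alpha}^{-1}|c_\alpha|^2\bigg)^{1/2},
\]
for which the classical estimate of the coefficients gives $[f]\leq n^{d/2}M(f)$.

\begin{introtheorem}\label{bombieri}
Every nonzero complex form $f$ of degree $d$ satisfies
\[
[f]\leq 8^{d/2}M(f).
\]
\end{introtheorem}

In particular $C_n\leq\sqrt{8n}$ for every $n$, and $\|f\|_2\leq\sqrt{8^d\,d!}\,M(f)$. The latter is an endpoint for Bayart's inequality $\|f\|_q\leq(q/p)^{d/2}\|f\|_p$ of \cite{Bay}, which degenerates as $p\to0$. The inequalities of Carbery and Wright \cite{CW} on convex bodies, applied directly to the polydisc, give here a factor $(Cd)^d$, whereas $\sqrt{d!}$ is the correct size up to an exponential in $d$.

Two questions are left open. We do not determine $C_n$ for any fixed $n\geq3$, and we show that for $n=3$ the sum of the variables is not extremal. We also do not find the best constant in Theorem \ref{bombieri}, where $8$ cannot be replaced by a number smaller than $2$.

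\medskip
The paper is organized as follows.

Section \ref{sec:prelim} collects estimates on polynomials in one variable and on sums of independent points of the unit circle.

In Section \ref{sec:bombieri} we bound the geometric mean of the gradient of a form, and deduce Theorem \ref{bombieri} by induction on the degree.

Section \ref{sec:discs} constructs the family of discs and compares the Haar measure with the measures on their boundaries. No polynomial appears in it.

Section \ref{sec:main} contains the proof of Theorem \ref{main} and its applications to products and to heights.

The examples of Section \ref{sec:examples} indicate how far the results could be improved.

\medskip
\noindent\textbf{Terminology and notations.} A \emph{form} is a homogeneous polynomial, and $\binom{d}{\alpha}=d!/(\alpha_1!\cdots\alpha_n!)$. We put $m(0)=-\infty$. Integrals over $\T^n$, the norms $\|\cdot\|_p$ and the measure $\mu$ refer to the Haar probability measure, while $dA$ is the area measure of $\C$. The Euclidean norm of a vector $b$ is $|b|$. For a tuple $z$ of complex numbers of any length, $p_k(z):=\sum_jz_j^k$. All implied constants are absolute.

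\section{Preliminaries on circles and tori}\label{sec:prelim}

This section gathers the elementary estimates and the two quoted results on linear forms which are used later.

\subsection{Polynomials in one variable}

For $\alpha\in\C\cup\{\infty\}$ put $\alpha^*:=\overline\alpha$ if $|\alpha|\leq1$ and $\alpha^*:=1/\alpha$ otherwise, so that $|\alpha^*|\leq1$. The first lemma is Bernstein's inequality for the geometric mean, see \cite{Mah61} and \cite{Are}. We include its short proof.

\begin{lemma}\label{bernstein}
Let $g$ be a nonzero Laurent polynomial in one variable $\zeta$ with exponents in $[-N,N]$, where $N$ is a positive integer. Then $m(\zeta g')\leq\log N+m(g)$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_{2N}$ be the roots of $\zeta^Ng$, completed by copies of $\infty$ if needed. Then
\[
\frac{\zeta g'(\zeta)}{g(\zeta)}=\frac12\sum_{j=1}^{2N}\frac{\zeta+\alpha_j}{\zeta-\alpha_j},
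\]
the $j$-th term being $-1$ if $\alpha_j=\infty$. Put $h_j(\zeta):=(1+\alpha_j^*\zeta)/(1-\alpha_j^*\zeta)$, which has positive real part in the open unit disc. On $\T$ the $j$-th term equals $\overline{h_j}$ if $|\alpha_j|\leq1$ and $-h_j$ otherwise. In both cases its imaginary part is $-\im h_j$ and its real part is $\pm\re h_j$. Hence $|\zeta g'/g|\leq|h|$ almost everywhere on $\T$, where $h:=\frac12\sum h_j$. The rational function $h$ has neither zeros nor poles in the open disc, so the mean of $\log|h|$ on $\T$ is $\log h(0)=\log N$.
\end{proof}

\begin{lemma}\label{variance}
If $f$ is a nonzero form of degree $d$ in $n$ variables, then
\[
\big\|\log|f|-m(f)\big\|_2\leq d\sqrt n.
\]
\end{lemma}
\begin{proof}
Let $F:=\log|f|$, and let $F_j$ be its mean with respect to $z_j$. For almost every value of the other variables, $F-F_j$ is a sum of at most $d$ functions $\log|1-\alpha^*z_j|$, with $\alpha$ running over the roots of $f$ in $z_j$. Each of them has squared $L^2$-norm $\frac12\sum_{k\geq1}|\alpha^*|^{2k}/k^2<1$, so $\|F-F_j\|_2\leq d$. By Parseval's identity, the sum of $|\widehat F(\nu)|^2$ over the $\nu\in\mathbb Z^n$ with $\nu_j\neq0$ is at most $d^2$. It remains to add these inequalities for $j=1,\dots,n$.
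\end{proof}

\subsection{Linear forms}

By a theorem of Myerson and Smyth \cite{MS}, see also \cite{RTV},
\begin{equation}\label{myerson}
m(z_1+\dots+z_n)=\frac12\log n-\frac\gamma2+O\Big(\frac{\log n}{n}\Big).
\end{equation}
We also need the sharp Khintchine inequality for Steinhaus variables, proved by K\"onig \cite{Kon}: for $0<p<1$ and $a\in\mathbb R^n$,
\[
\Big\|\sum_ja_jz_j\Big\|_p\geq\min\bigg(\Big\|\frac{z_1+z_2}{\sqrt2}\Big\|_p,\ \Gamma\Big(1+\frac p2\Big)^{1/p}\bigg)\,|a|.
\]
As $p\to0$, the two entries of the minimum tend to $2^{-1/2}$ and to the larger number $e^{-\gamma/2}$. Hence
\begin{equation}\label{konig}
m\Big(\sum_ja_jz_j\Big)\geq\log|a|-\frac12\log2.
\end{equation}

\begin{lemma}\label{cosines}
For every nonzero $b\in\C^n$,
\[
\int_{\T^n}\log\Big|\sum_jb_j\re w_j\Big|\,dw\geq\log|b|-\frac12\log8.
\]
\end{lemma}
\begin{proof}
For $x\in\C$ one has
\begin{equation}\label{projection}
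\int_\T\log|\re(\eta x)|\,d\eta=\log|x|-\log2.
\end{equation}
If $b$ is real, the sum in the statement is the real part of $\sum b_jw_j$, whose distribution is invariant under rotations. The claim then follows from \eqref{projection} and \eqref{konig}.

For general $b$, apply \eqref{projection} to $x=\sum b_j\re w_j$, and the real case to the vectors $\re(\eta b)$. The integral in the statement is thus at least
\[
\log2+\int_\T\log|\re(\eta b)|\,d\eta-\frac12\log8.
\]
The real quadratic form $\eta\mapsto|\re(\eta b)|^2$ on $\C$ has eigenvalues $s^2$ and $t^2$, with $s,t\geq0$ and $s^2+t^2=|b|^2$. The last integral equals $\log\frac{s+t}2$, which is at least $\log|b|-\log 2$.
\end{proof}

Let $g=(g_1,\dots,g_n)$ be a standard complex Gaussian vector, so that the $|g_j|^2$ are independent exponential variables of mean $1$ and $\E\log|g_j|=-\gamma/2$.

\begin{lemma}\label{gauss}
Let $x_1,\dots,x_n$ be vectors of a complex Hilbert space, not all zero. Then
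\[
\E\log\Big\|\sum_jg_jx_j\Big\|\geq\frac12\log\Big(\sum_j\|x_j\|^2\Big)-\frac\gamma2,
\]
with equality if the space has dimension one.
\end{lemma}
\begin{proof}
We may assume $\sum\|x_j\|^2=1$. By unitary invariance, $\|\sum g_jx_j\|^2$ is distributed as $\sum\sigma_j|g_j|^2$, where the $\sigma_j\geq0$ are the eigenvalues of the Gram matrix and have sum $1$. The inequality follows from the concavity of the logarithm. In dimension one, a single $\sigma_j$ is nonzero.
\end{proof}

\subsection{Power sums}

On $\T^l$, all the power sums $p_k$ with $k\geq1$ have the same distribution. Consequently, for a convex function $\Phi$ on $\mathbb R$ and nonnegative weights $\omega_k$ of sum $1$,
\begin{equation}\label{convexity}
\int_{\T^l}\Phi\Big(\sum_{k\geq1}\omega_k|p_k(w)|\Big)\,dw\leq\int_{\T^l}\Phi\big(|p_1(w)|\big)\,dw.
\end{equation}
Expanding the powers gives $\|p_1\|_2^2=l$ and $\|p_1\|_4^4=2l^2-l$.

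\begin{lemma}\label{sums}
The following estimates hold on $\T^l$.
\begin{enumerate}
\item For $a\geq0$, one has $\int\big(e^{a|p_1(w)|}-1\big)\,dw\leq2a\sqrt l\,e^{la^2}$.
\item For $l\geq5$ and $s\in\C$, one has $\mu\{w:|s+p_1(w)|<1\}\leq l^{-1}+O(l^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A comparison of power series gives $\int_\T e^{t\re\zeta}d\zeta\leq e^{t^2/4}$ for real $t$. Since $|x|\leq\sqrt2\max_{\eta^4=1}\re(\eta x)$, it follows that $\int e^{2a|p_1|}dw\leq4e^{2la^2}$. Statement (1) results from $e^x-1\leq xe^x$ and the Cauchy--Schwarz inequality.

The characteristic function of $p_1$, seen as a random vector in $\mathbb R^2$, is $J_0(|\cdot|)^l$, with $J_0$ the Bessel function. By Fourier inversion, $p_1$ has a density bounded by
\[
\frac1{2\pi}\int_0^\infty|J_0(t)|^l\,t\,dt.
\]
Up to the first positive zero of $J_0$, its product expansion gives $0\leq J_0(t)\leq e^{-t^2/4}$, so this range contributes at most $1/(\pi l)$. Beyond that zero, $|J_0|$ is bounded by a constant $\theta<1$ and is $O(t^{-1/2})$, so the rest contributes $O(\theta^{l-5})$. Multiplying by the area $\pi$ of the disc proves (2).
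\end{proof}

\section{The Bombieri norm}\label{sec:bombieri}

Throughout this section, $f$ is a nonzero form of degree $d$ in $n$ variables. The functions to which we apply Fubini's theorem all have an integrable positive part.

\subsection{The gradient}

We first extend Lemma \ref{bernstein} to the full gradient of $f$, at the cost of an absolute constant.

\begin{proposition}\label{gradient}
If $d\geq1$, then
\[
\int_{\T^n}\log|\nabla f(z)|\,dz\leq m(f)+\log d+\frac12\log8.
\]
\end{proposition}
\begin{proof}
For $t\in[-1,1]^n$ put $D_tf:=\sum t_jz_j\partial_jf$. We claim that
\begin{equation}\label{directional}
m(D_tf)\leq m(f)+\log d.
\end{equation}
Suppose first that $t=a/q$, with $a\in\mathbb Z^n$ and $q$ a positive integer. For almost every $z\in\T^n$, the Laurent polynomial
\[
g_z(\zeta):=f(\zeta^{a_1}z_1,\dots,\zeta^{a_n}z_n)
\]
is nonzero. Its exponents lie in $[-qd,qd]$, and
\[
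\zeta g_z'(\zeta)=q\,(D_tf)(\zeta^{a_1}z_1,\dots,\zeta^{a_n}z_n).
\]
Applying Lemma \ref{bernstein} to $g_z$ and integrating over $z$ gives \eqref{directional}. The general case follows because $M$ is a continuous function of the coefficients on polynomials of bounded degree \cite{Boyd}.

Take now $t=(\re w_1,\dots,\re w_n)$ in \eqref{directional} and integrate over $w\in\T^n$. For $z\in\T^n$, the vector $b=(z_j\partial_jf(z))_j$ has norm $|\nabla f(z)|$. Exchanging the integrals and applying Lemma \ref{cosines} to $b$ yields the statement.
\end{proof}

\subsection{Bounds independent of the dimension}

We now lower the degree by differentiating in a Gaussian direction. The constants $\gamma/2$ which this produces on the two sides of the inequality cancel.

\begin{proof}[Proof of Theorem \ref{bombieri}]
For $d=0$ both sides equal $|f|$. Let $d\geq1$ and assume the theorem in degree $d-1$. For a standard complex Gaussian vector $g$, the form $\partial_gf:=\sum g_j\partial_jf$ is almost surely nonzero. By the equality case of Lemma \ref{gauss} and by Proposition \ref{gradient},
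\begin{equation}\label{upper}
\E\,m(\partial_gf)=\int_{\T^n}\log|\nabla f|\,dz-\frac\gamma2\leq m(f)+\log d+\frac12\log8-\frac\gamma2.
\end{equation}
The Bombieri norm is Hilbertian, and
\[
\sum_j[\partial_jf]^2=\sum_j\sum_\alpha\alpha_j\,\frac{\alpha_1!\cdots\alpha_n!}{(d-1)!}\,|c_\alpha|^2=d^2[f]^2.
\]
Lemma \ref{gauss} therefore gives
\begin{equation}\label{lower}
\E\log[\partial_gf]\geq\log[f]+\log d-\frac\gamma2.
\end{equation}
By the induction hypothesis, $\log[\partial_gf]\leq m(\partial_gf)+\frac{d-1}2\log8$ almost surely. Taking expectations and comparing \eqref{upper} with \eqref{lower}, we obtain $\log[f]\leq m(f)+\frac d2\log8$.
\end{proof}

\begin{corollary}\label{coefficients}
The coefficients of $f$ satisfy
\[
|c_\alpha|\leq8^{d/2}\binom d\alpha^{1/2}M(f),\qquad\sum_\alpha|c_\alpha|\leq(8n)^{d/2}M(f),\qquad\|f\|_2\leq\sqrt{8^d\,d!}\,M(f).
\]
In particular, $C_n\leq\sqrt{8n}$.
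\end{corollary}
\begin{proof}
The first bound is immediate from Theorem \ref{bombieri}. The second follows from the Cauchy--Schwarz inequality and $\sum\binom d\alpha=n^d$, and the third from $\binom d\alpha\leq d!$.
\end{proof}

\begin{rem}
Suppose that $f$ has integer coefficients and divides a nonzero polynomial $F$ in $\mathbb Z[z_1,\dots,z_n]$. Then $M(f)\leq M(F)\leq\|F\|_2$, so $[f]\leq8^{d/2}\|F\|_2$. This bound for a factor depends neither on $n$ nor on the degree of $F$.
\end{rem}

\section{M\"obius discs}\label{sec:discs}

In this section $n\geq12$. For $|\lambda|<1$, consider the automorphism
\[
\varphi_\lambda(w):=\frac{w+\lambda}{1+\overline\lambda w}
\]
of the closed unit disc, whose inverse is $\varphi_{-\lambda}$, and let it act on tuples coordinatewise. For $w\in\T^n$, the map $\zeta\mapsto\varphi_\lambda(\zeta w)$ is an analytic disc with boundary in $\T^n$ and centre $(\lambda,\dots,\lambda)$. We use only the discs for which $w$ belongs to
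\[
W:=\{w\in\T^n:|p_1(w)|<1\}.
\]
This condition says that $\lambda$ is approximately the conformal barycentre, in the sense of Douady and Earle \cite{DE}, of the coordinates of $\varphi_\lambda(w)$.

\subsection{A covering of the torus}

The boundaries of these discs will be shown to cover the set
\[
G:=\Big\{z\in\T^n:\ 3\sum_{k\geq1}4^{-k}|p_k(z)|\leq\frac n8\Big\}.
\]
By \eqref{convexity} with $\Phi(x)=x^4$ and Markov's inequality,
\begin{equation}\label{bad}
\mu(\T^n\setminus G)\leq 2\cdot8^4\,n^{-2}.
\end{equation}
The topological step in the next proof is the balancing argument of Hersch \cite{Her}.

\begin{proposition}\label{covering}
For every Borel function $u:\T^n\to[0,\infty]$,
\[
\int_Gu\,dz\leq\frac{(n+1)^2}\pi\int_{|\lambda|<1/4}(1-|\lambda|^2)^{n-2}\int_W\frac{u(\varphi_\lambda(w))}{\prod_j|1+\overline\lambda w_j|^2}\,dw\,dA(\lambda).
\]
\end{proposition}
\begin{proof}
Fix $z\in G$ and consider the smooth map
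\[
B(\lambda):=p_1(\varphi_{-\lambda}(z))=-n\lambda+(1-|\lambda|^2)\sum_{k\geq1}\overline\lambda^{\,k-1}p_k(z).
\]
For $|\lambda|=1/4$ and $|s|<1$, the definition of $G$ gives
\[
|B(\lambda)-s+n\lambda|<\frac n6+1\leq\frac n4=|n\lambda|.
\]
Thus $B-s$ has winding number $1$ along this circle, and vanishes inside it. In other words, the image under $B$ of the disc $|\lambda|<1/4$ contains the open unit disc.

Write $w=\varphi_{-\lambda}(z)$. Using $1-\overline\lambda z_j=(1-|\lambda|^2)/(1+\overline\lambda w_j)$, one finds
\[
\frac{\partial B}{\partial\lambda}=-\frac{n+\overline\lambda\,p_1(w)}{1-|\lambda|^2},\qquad\frac{\partial B}{\partial\overline\lambda}=\frac{p_2(w)+\lambda\,p_1(w)}{1-|\lambda|^2}.
\]
The condition $|B(\lambda)|<1$ means that $w\in W$, and both numerators then have modulus at most $n+1$. At such points the Jacobian $|\partial B/\partial\lambda|^2-|\partial B/\partial\overline\lambda|^2$ is at most $(n+1)^2(1-|\lambda|^2)^{-2}$ in absolute value. The area formula gives
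\[
\pi\leq(n+1)^2\int_{|\lambda|<1/4}\frac{\mathbf 1_W(\varphi_{-\lambda}(z))}{(1-|\lambda|^2)^2}\,dA(\lambda).
\]
Multiply by $u(z)$ and integrate over $G$. On the right, enlarge $G$ to $\T^n$ and exchange the integrals. The substitution $z=\varphi_\lambda(w)$, for which
\[
dz=\prod_j\frac{1-|\lambda|^2}{|1+\overline\lambda w_j|^2}\,dw,
\]
then gives the statement.
\end{proof}

\subsection{The distortion}

The weight $\prod|1+\overline\lambda w_j|^{-2}$ is not constant along the boundary of a disc. We bound it by a weight which is. For $0<r\leq1/4$ and a tuple $w$ of points of $\T$, set
\[
S_r(w):=2\sum_{k\geq2}\frac{r^k}k\,|p_k(w)|.
\]
Expanding the logarithm, we have for $w\in W$ and $|\lambda|=r$
\begin{equation}\label{weight}
\prod_j|1+\overline\lambda w_j|^{-2}=\exp\Big(2\re\sum_{k\geq1}\frac{(-\overline\lambda)^k}{k}\,p_k(w)\Big)\leq e^{2r+S_r(w)}.
\end{equation}
The radii that matter are of order $n^{-1/2}$. For these, the restriction to $W$ has removed the only term of the series which is typically of order one. The next lemma controls the remaining terms.

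\begin{lemma}\label{distortion}
For $0<r\leq1/4$,
\[
\int_We^{2r+S_r(w)}\,dw\leq\frac1n\bigg(1+O\Big(\frac1n+r+\sqrt n\,r^2e^{9nr^2/16}\Big)\bigg).
\]
\end{lemma}
\begin{proof}
Split $w=(w',w'')$ into tuples of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Since $S_r(w)\leq S_r(w')+S_r(w'')$,
\[
e^{S_r(w)}\leq1+\frac12\big(e^{2S_r(w')}-1\big)+\frac12\big(e^{2S_r(w'')}-1\big).
\]
We integrate the three terms over $W$. By Lemma \ref{sums}(2), the first gives $\mu(W)\leq n^{-1}+O(n^{-2})$.

By the same lemma, for each fixed $w'$ the set of $w''$ with $(w',w'')\in W$ has measure $O(1/n)$. Moreover, $2S_r$ is a convex combination of the $|p_k|$ multiplied by
\[
a:=4\sum_{k\geq2}\frac{r^k}k\leq\frac{2r^2}{1-r}\leq3r^2.
\]
From \eqref{convexity}, Lemma \ref{sums}(1) and $r\leq1/4$ we get
\[
\int\big(e^{2S_r(w')}-1\big)\,dw'\leq6\sqrt n\,r^2e^{9nr^4}\leq6\sqrt n\,r^2e^{9nr^2/16}.
\]
So the second term contributes $O(n^{-1/2}r^2e^{9nr^2/16})$, and the third is treated in the same way. Finally, $e^{2r}=1+O(r)$.
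\end{proof}

\section{The optimal constant}\label{sec:main}

We now prove Theorem \ref{main}, and then identify the best constants in two inequalities which depend on it.

\subsection{Maximum and mean}

We establish the theorem in the following equivalent form.

\begin{theorem}\label{logarithmic}
As $n\to\infty$,
\[
\log C_n=\frac12\log n+\frac\gamma2+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
\end{theorem}
\begin{proof}
The form $z_1+\dots+z_n$ has maximum $n$, so the lower bound follows from \eqref{myerson}.

For the upper bound, let $n\geq12$ and let $f$ be a nonzero form of degree $d\geq1$. After rotating the variables and multiplying $f$ by a constant, we may assume that $\|f\|_\infty=|f(1,\dots,1)|=1$. The function
\[
u:=-\frac1d\log|f|
\]
is then nonnegative on $\T^n$, and we have to bound its mean $I$ from above.

Let $|\lambda|=r\in(0,1/4)$ and $w\in\T^n$. The function $\zeta\mapsto f(\varphi_\lambda(\zeta w))$ is holomorphic near the closed unit disc, and by homogeneity its modulus at the origin is $r^d$. Jensen's inequality gives
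\begin{equation}\label{jensen}
\int_\T u(\varphi_\lambda(\zeta w))\,d\zeta\leq\log\frac1r.
\end{equation}
The set $W$, the function $S_r$ and the Haar measure are invariant under $w\mapsto\zeta w$ for $\zeta\in\T$. Using \eqref{weight} and $u\geq0$, then averaging over $\zeta$ and applying \eqref{jensen}, we find
\[
\int_W\frac{u(\varphi_\lambda(w))}{\prod_j|1+\overline\lambda w_j|^2}\,dw\leq\int_Wu(\varphi_\lambda(w))\,e^{2r+S_r(w)}\,dw\leq\log\frac1r\int_We^{2r+S_r(w)}\,dw.
\]
Proposition \ref{covering} and Lemma \ref{distortion} now yield
\[
\int_Gu\,dz\leq\frac{(n+1)^2}n\int_0^{1/4}2r(1-r^2)^{n-2}\log\frac1r\,\bigg(1+O\Big(\frac1n+r+\sqrt n\,r^2e^{9nr^2/16}\Big)\bigg)dr.
\]
For the main term, we have
\[
\int_0^12r(1-r^2)^{n-2}\log\frac1r\,dr=\frac1{2(n-1)}\sum_{k=1}^{n-1}\frac1k=\frac{\log n+\gamma+O(1/n)}{2(n-1)}.
\]
The error $O(1/n)$ thus contributes $O((\log n)/n)$. Since $(1-r^2)^{n-2}\leq2e^{-nr^2}$ for $r\leq1/4$, the other two errors contribute at most a constant times
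\[
n\int_0^{1/4}\big(r^2+\sqrt n\,r^3\big)e^{-7nr^2/16}\log\frac1r\,dr,
\]
which is $O((\log n)/\sqrt n)$, as the substitution $r=s/\sqrt n$ shows. Hence
\begin{equation}\label{good}
\int_Gu\,dz\leq\frac12\log n+\frac\gamma2+O\Big(\frac{\log n}{\sqrt n}\Big).
\end{equation}

On the complement of $G$, we use \eqref{bad}, the Cauchy--Schwarz inequality and Lemma \ref{variance}:
\[
\int_{\T^n\setminus G}u\,dz\leq I\,\mu(\T^n\setminus G)+\mu(\T^n\setminus G)^{1/2}\,\|u-I\|_2=O\Big(\frac I{n^2}+\frac1{\sqrt n}\Big).
\]
As $I\leq\frac12\log(8n)$ by Corollary \ref{coefficients}, this is $O(1/\sqrt n)$. Adding it to \eqref{good} gives the required bound for $I$, uniformly in $f$ and $d$.
\end{proof}

\begin{rem}
The constant $C_n$ does not change if $\|f\|_\infty$ is replaced in its definition by $\|f\|_2$ or by $\max|c_\alpha|$. Indeed, these norms are at most $\|f\|_\infty$, and on the powers $f^k$ the three norms differ by factors of polynomial growth in $k$.
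\end{rem}

\subsection{Products of polynomials}

The sharpness in the next statement is obtained from equidistributed factors, as in the case of one variable \cite{KP}.

\begin{proposition}\label{gelfond}
Let $f_1,\dots,f_r$ be nonzero forms in $n$ variables whose product has degree $d$. Then
\[
\|f_1\|_\infty\cdots\|f_r\|_\infty\leq C_n^d\,\|f_1\cdots f_r\|_\infty.
\]
No number smaller than $C_n$ has this property for all finite families of forms.
\end{proposition}
\begin{proof}
The inequality holds because $M$ is multiplicative and bounded by $\|\cdot\|_\infty$. Suppose that it holds with a number $C$ in place of $C_n$, and let $f$ be a nonzero form of degree $k$. Apply it to the $N^n$ forms $f(\omega z)$, where $\omega$ runs over the $N$-torsion points of $\T^n$. For every $\varepsilon>0$ this gives
\[
\log\|f\|_\infty\leq k\log C+\max_{z\in\T^n}\frac1{N^n}\sum_\omega\log\big(|f(\omega z)|+\varepsilon\big).
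\]
As $N\to\infty$, these Riemann sums converge to $\int\log(|f|+\varepsilon)\,dz$, uniformly in $z$. Letting $\varepsilon\to0$ we obtain $\|f\|_\infty\leq C^kM(f)$, so that $C\geq C_n$.
\end{proof}

\begin{rem}
By homogenization, the best constant for arbitrary polynomials in $n$ variables, measured by their total degree, is $C_{n+1}$. In the notation of \cite{CPRpol}, the complex space $\ell_\infty^n$ therefore satisfies $\mathbf M(\ell_\infty^n)=\sqrt{e^\gamma n}+O(\log n)$.
\end{rem}

\subsection{Canonical heights}

Let $\widehat h$ be the canonical height of cycles of $\mathbb P^n_{\overline{\mathbb Q}}$, which on points is the absolute logarithmic Weil height. Let $X$ be a subvariety of positive dimension, and let $Z$ be the divisor of a form $f$ of degree $d\geq1$ which does not vanish identically on $X$. Choose a number field $K$ over which $X$ and $f$ are defined. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q_v$, and put $n_v:=[K_v:\mathbb Q_v]/[K:\mathbb Q]$.

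We recall two formulas. The first is the recursive formula for heights, see \cite[Chapter 1]{BPS} and \cite{CT}:
\begin{equation}\label{recursion}
\widehat h(X\cdot Z)=d\,\widehat h(X)+\sum_vn_v\int\log\frac{|f(x)|_v}{\max_j|x_j|_v^d}\,d\mu_{X,v}(x),
\end{equation}
where $\mu_{X,v}$ is a positive measure of mass $\deg X$ on the $v$-adic analytification of $X$. The second is due to Maillot \cite[Proposition 7.2.1]{Mai}; see \cite[\S6.2]{Gua} for its adelic form:
\begin{equation}\label{maillot}
\widehat h(Z)=\sum_vn_v\,m_v(f).
\end{equation}
Here $m_v(f)=\log\max|c_\alpha|_v$ if $v$ is finite, and $m_v(f)=m(\sigma f)$ if $v$ comes from an embedding $\sigma:K\to\C$.

\begin{theorem}
Let $b_n$ be the least real number such that
\[
\widehat h(X\cdot Z)\leq\deg(Z)\,\widehat h(X)+\deg(X)\,\widehat h(Z)+b_n\deg(X)\deg(Z)
\]
for all $X$ and $Z$ as above. Then $b_n\leq\log C_{n+1}$, and
\[
b_n=\frac12\log n+\frac\gamma2+O\Big(\frac{\log n}{\sqrt n}\Big).
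\]
\end{theorem}
\begin{proof}
At a finite place, the integrand in \eqref{recursion} is at most $m_v(f)$ by the ultrametric inequality. At an infinite place, it is at most $m_v(f)+d\log C_{n+1}$ by the maximum principle. The weights of the infinite places have sum $1$, so \eqref{maillot} gives $b_n\leq\log C_{n+1}$.

For a lower bound, let $X$ be the line $x_1=\dots=x_n$. It is the closure of a subtorus, so $\widehat h(X)=0$. For a positive integer $N$, let $Z$ be the hyperplane $x_0=N(x_1+\dots+x_n)$. Then $X\cdot Z$ is the point $(Nn:1:\dots:1)$, of height $\log(Nn)$. By \eqref{maillot} and Jensen's formula,
\[
\widehat h(Z)=\log N+\int_{\T^n}\log\max\big(N^{-1},|p_1(z)|\big)\,dz.
\]
Letting $N\to\infty$ gives $b_n\geq\log n-m(z_1+\dots+z_n)$. We conclude by \eqref{myerson} and Theorem \ref{logarithmic}.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples test the bounds of Section \ref{sec:bombieri}. The third concerns the exact value of $C_n$.

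\subsection{Binomials}

The form $f=(z_1+z_2)^d$ has $M(f)=1$ and $[f]=2^{d/2}$. The least number which can replace $8$ in Theorem \ref{bombieri} hence lies in $[2,8]$. For $d=1$ the value $2$ is admissible by \eqref{konig}. We do not know whether it is admissible in every degree.

\subsection{Powers of a linear form}

Let $f=(z_1+\dots+z_n)^d$ with $n\geq d$. Its squarefree monomials alone give $\|f\|_2^2\geq d!^2\binom nd$. By \eqref{myerson}, for fixed $d$,
\[
\liminf_{n\to\infty}\frac{\|f\|_2}{M(f)}\geq\sqrt{e^{\gamma d}\,d!}.
\]
The factor $\sqrt{d!}$ in Corollary \ref{coefficients} is therefore necessary.

\subsection{A family of conics}

Although the sum of the variables is asymptotically extremal in Theorem \ref{main}, it need not be extremal for a given $n$.

\begin{proposition}
One has $C_3>3/M(z_1+z_2+z_3)$.
\end{proposition}
\begin{proof}
Put $\ell:=z_1+z_2+z_3$ and $q:=z_1z_2+z_1z_3+z_2z_3$, and let $f_\delta:=\ell^2+\delta q$ for $\delta>0$. On $\T^3$ we have $q=z_1z_2z_3\overline\ell$, so $|q/\ell^2|=1/|\ell|$. This function lies in $L^{3/2}$, because the map $\ell:\T^3\to\C$ is a submersion along its zero set. The inequality $\log|1+x|\leq\re x+2|x|^{3/2}$, valid for all $x\in\C$, gives
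\[
m(f_\delta)\leq2m(\ell)+\delta\re\int_{\T^3}\frac q{\ell^2}\,dz+O(\delta^{3/2}).
\]
The mean of $q/\ell^2$ with respect to $z_3$ equals $z_1z_2/(z_1+z_2)^2=|z_1+z_2|^{-2}$ if $|z_1+z_2|>1$, and vanishes if $|z_1+z_2|<1$. Hence
\[
\int_{\T^3}\frac q{\ell^2}\,dz=\frac1{2\pi}\int_{-2\pi/3}^{2\pi/3}\frac{d\theta}{4\cos^2(\theta/2)}=\frac{\sqrt3}{2\pi}.
\]
Since $\|f_\delta\|_\infty=9+3\delta$, we obtain
\[
2\log C_3\geq2\big(\log3-m(\ell)\big)+\Big(\frac13-\frac{\sqrt3}{2\pi}\Big)\delta+O(\delta^{3/2}).
\]
The coefficient of $\delta$ is positive, and the claim follows for small $\delta$.
\end{proof}

\end{document}
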